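\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\newcommand{\MS}{\mathcal{M}_S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The critical exponent for sparse domination]{The critical exponent for sparse domination of the strong maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sparse forms over rectangles that take $L(\log L)^\alpha$ averages of one function and $L^1$ averages of the other. We show that they dominate the dyadic strong maximal function in the plane when $\alpha>3/2$, and that they do not when $\alpha<3/2$. For $L^r$ averages the best constant has exact order $(r-1)^{-3/2}$. The proofs use a localized bi-parameter energy estimate and an iterated crossing construction.
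\end{abstract}

\maketitle

\section{Introduction}

A sparse bound controls an operator by local averages over a family of sets with little overlap.

\begin{definition*}
A collection $\mathcal S$ is $\eta$-sparse if there are pairwise disjoint sets $E(R)\subseteq R$, $R\in\mathcal S$, with $|E(R)|\ge\eta|R|$.
\end{definition*}

Write $\av f_R=|R|^{-1}\int_R f$. If $M$ is the maximal function over dyadic cubes and $f,g\ge0$, a stopping time gives a sparse collection of cubes with $\int g\,Mf\lesssim\sum_{Q\in\mathcal S}\av f_Q\av g_Q|Q|$. Since Lerner's work \cite{Le13}, estimates of this kind have been the usual route to sharp weighted inequalities.

The basic operator of the bi-parameter theory is the strong maximal function
\[
\MS f(x)=\sup_{R\ni x}\av{|f|}_R,
\]
where $R$ runs over the dyadic rectangles of $\mathbb R^2$. Barron, Conde-Alonso, Ou and Rey \cite{BCOR} proved that the bound above has no analogue for $\MS$, even with rectangles in place of cubes. The question is then how much larger the averages must be. For a Young function $\phi$ let
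\[
\av f_{R,\phi}=\inf\{\lambda>0:\ \av{\phi(|f|/\lambda)}_R\le1\}.
\]
We say that $\MS$ has a \emph{$(\phi,1)$ sparse bound} with constants $(C,\eta)$ if, for all bounded and compactly supported $f,g\ge0$, some $\eta$-sparse collection $\mathcal S$ of dyadic rectangles satisfies
\begin{equation}\label{eq:sparse}
\int g\,\MS f\le C\sum_{R\in\mathcal S}\av f_{R,\phi}\av g_R|R|.
\end{equation}
Let $\phi_\alpha(t)=t\log^\alpha(e+t)$. It is shown in \cite{BCOR} that there is no such bound for $\phi_\alpha$ when $\alpha<1/2$. That paper closes by asking what happens for $\alpha\ge1/2$ and for $\phi(t)=t^r$.

Counterexamples have since been given for Zygmund and flag maximal functions \cite{FLW} and for the bi-parameter Hilbert transform \cite{Hu}. There are positive results for other types of sparse forms, built on square functions \cite{BP} or on cancellative averages \cite{CLR}. For recent progress on the related weighted problem see \cite{Le26,OR}.

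Two values suggest themselves for the critical exponent. One is $1/2$, where the example of \cite{BCOR} stops working. The other is $1$, because $\MS$ is of weak type $L\log L$. Our main result shows that both are too small.

\begin{TheoremLetter}\label{thm:A}
If $\alpha>3/2$, then $\MS$ has a $(\phi_\alpha,1)$ sparse bound. If $0\le\alpha<3/2$, then it has none, for any $C$ and $\eta$.
\end{TheoremLetter}

We do not decide the case $\alpha=3/2$. Dividing $\phi$ by a constant changes the averages by a bounded factor, so Theorem \ref{thm:A} follows from this quantitative statement.

\begin{TheoremLetter}\label{thm:B}
Let $\phi$ be a Young function with $\phi(1)=1$.
\begin{enumerate}
\item The bound \eqref{eq:sparse} holds with $\eta=1/2$ and
\[
C\lesssim 1+\int_1^\infty\frac{\sqrt{\log(e+t)}}{\phi(t)}\,dt,
\]
provided that the integral is finite.
\item If $\phi(t)\le t^2$ for $t\ge1$ and \eqref{eq:sparse} holds with constants $(C,\eta)$, then
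\[
C\gtrsim\eta\,\sup_{t\ge1}\frac{t\log^{3/2}(e+t)}{\phi(t)}.
\]
\end{enumerate}
In particular, for $\phi(t)=t^r$ with $1<r\le2$ and $\eta=1/2$, the best constant is comparable to $(r-1)^{-3/2}$.
\end{TheoremLetter}

In both halves of the proof the exponent arises as $\frac12+1$. Suppose that $f$ is at most $2^m$ times its average on the rectangles where $\MS f$ is attained. For the upper bound we first match each unit of the mass of $g$ with about $1/m$ units of the mass of $f$ in the same rectangle. Rescaling so that the two masses agree costs $\sqrt m$. We then show that rectangles carrying matched masses overlap about $m$ times at most.

Both steps come from one energy estimate. Its proof takes mixed second differences of a function with a cutoff, a method due to Gundy and Stein \cite{GS} and, for martingales, to Brossard \cite{Br}. The additional point here is a monotonicity property that lets each piece of mass stop at its own rectangle.

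For the lower bound we start from a short version of the example in \cite{BCOR}, which gains $\sqrt m$. We cross horizontal and vertical copies of it about $m$ times, as in Carleson's counterexample \cite{Ca} (see also \cite{Tao}). At each crossing we move the functions of one copy out of the rectangles of the other. This costs only a constant factor in $\|f\|_\infty$ per step, and the whole process gains a further factor $m$.

Section \ref{sec:upper} proves the first part of Theorem \ref{thm:B}, assuming the energy estimate, which is proved in Section \ref{sec:energy}. Section \ref{sec:lower} constructs the extremal functions and proves the second part. Section \ref{sec:ext} treats arbitrary rectangles and martingale transforms, and lists what remains open.

\section{Upper bounds for $\MS$ by sparse forms}\label{sec:upper}

Implicit constants are absolute unless we say otherwise. We use the strong maximal theorem \cite{JMZ,CF}: $\MS$ is bounded on $L^p$ for $p>1$, and
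\begin{equation}\label{eq:JMZ}
|\{\MS f\ge\lambda\}|\lesssim\int\frac{|f|}{\lambda}\log\Bigl(e+\frac{|f|}\lambda\Bigr).
\end{equation}

Each dyadic rectangle lies in one quadrant, so we work in $[0,\infty)^2$. Fix $n$. In this section and the next, a \emph{rectangle} is a dyadic rectangle with both sides at least $2^{-n}$, and $M$ is the maximal function over these rectangles. A \emph{cell} is a dyadic square of side $2^{-n}$. A \emph{step function} is non-negative, compactly supported and constant on cells. For a union of cells $G$ put $\widetilde G=\{M\one_G>1/2\}$. Then $G\subseteq\widetilde G$ and $|\widetilde G|\lesssim|G|$.

Let $I^\pm$ be the halves of a dyadic interval $I$, let $h_I=\one_{I^+}-\one_{I^-}$, and let $h_{I\times J}=h_I\otimes h_J$. We write $\Delta_Qu=\av{uh_Q}_Q$, so that $\|u\|_2^2=\sum_Q|\Delta_Qu|^2|Q|$.

\begin{definition*}
An assignment is a finite family $\nu=(\nu_R)$ of step functions indexed by rectangles, with $\nu_R$ supported in $R$. Its masses, its density and its spread are
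\[
a_R=\int\nu_R,\qquad\bar\nu=\sum_R\nu_R,\qquad u_\nu=\sum_R\frac{a_R}{|R|}\one_R.
\]
\end{definition*}

The spread depends only on the masses. Also, $\Delta_Qu_\nu=0$ unless $Q$ contains a rectangle of positive mass. We postpone the proof of the following estimate to Section \ref{sec:energy}.

\begin{theorem}\label{thm:energy}
Let $F$ be a step function, $G$ a union of cells and $\nu$ an assignment. Assume one of the following:
\begin{enumerate}
\item[(a)] $\bar\nu\le F$;
\item[(b)] $\av{\bar\nu}_Q\le1$ for every rectangle $Q\not\subseteq G$ with $\av F_Q\ge1/8$.
\end{enumerate}
Let $\mathcal Q$ be the collection of rectangles with $1\le\av F_Q\le2$ and $|Q\cap G|\le|Q|/2$. Then
\[
\sum_{Q\in\mathcal Q}a_Q+\sum_{Q\in\mathcal Q}|\Delta_Qu_\nu|^2|Q|\lesssim\int F\log(e+F).
\]
\end{theorem}

\subsection{A packing estimate}
Suppose the same masses can be placed in two ways, and no rectangle has a large average for both placements. The next result says that the masses then satisfy a packing condition.

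\begin{proposition}\label{prop:packing}
Let $L\ge1$ and let $G$ be a union of cells. For finitely many integers $j$, let $\mu^j$ and $\nu^j$ be assignments with the same masses $a^j_R$. Assume that $\bar\mu^j\le2^L$, that no rectangle of positive mass is contained in $\widetilde G$, and that
\begin{equation}\label{eq:cross}
\av{\bar\nu^j}_Q\,\min\{\av{\bar\mu^{j'}}_Q,1\}\le2^{j-j'}\qquad\text{for } j\le j'\text{ and }Q\not\subseteq G.
\end{equation}
If $\Omega$ is the union of the rectangles of positive mass, then $\sum_{j,R}a_R^j\lesssim L|\Omega|$.
\end{proposition}

\begin{proof}
Let $u_j$ be the common spread of $\mu^j$ and $\nu^j$, and let $A_j=\int u_j=\int\bar\mu^j$. Fix $j\le j'$ and put $d=j'-j$. Every $Q$ with $\Delta_Qu_{j'}\ne0$ contains a rectangle of positive mass for $\mu^{j'}$. Hence it satisfies $|Q\cap G|\le|Q|/2$ and $\av{\bar\mu^{j'}}_Q>0$. For $\rho\in2^{\mathbb Z}$, let $\mathcal F_\rho$ consist of those $Q$ with $\Delta_Qu_{j'}\ne0$ and $\rho\le\av{\bar\mu^{j'}}_Q<2\rho$.

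We apply Theorem \ref{thm:energy} twice with $F=\bar\mu^{j'}/\rho$. Note that
\[
\int F\log(e+F)\lesssim\rho^{-1}L_\rho A_{j'},\qquad\text{where } L_\rho=L+\log^+(1/\rho).
\]
The assignment $\mu^{j'}/\rho$ satisfies (a). By \eqref{eq:cross}, the assignment $2^{d-3}\min\{\rho,1\}\nu^j$ satisfies (b). Therefore
\[
\sum_{Q\in\mathcal F_\rho}|\Delta_Qu_{j'}|^2|Q|\lesssim\rho L_\rho A_{j'},\qquad
\sum_{Q\in\mathcal F_\rho}|\Delta_Qu_{j}|^2|Q|\lesssim\frac{4^{-d}L_\rho A_{j'}}{\rho\min\{\rho,1\}^2}.
\]
Sum the first estimate over $\rho<2^{-d/2}$ and the second over $\rho\ge2^{-d/2}$. Both sums are $\lesssim2^{-d/2}(L+d)A_{j'}$.

Taking $d=0$ gives $\|u_j\|_2^2\lesssim LA_j$ for every $j$. For general $d$, we use Parseval's identity and apply Cauchy--Schwarz on each of the two ranges of $\rho$:
\begin{align*}
\int u_ju_{j'}&\lesssim\bigl(2^{-d/2}(L+d)A_{j'}\bigr)^{1/2}\bigl(\|u_j\|_2+\|u_{j'}\|_2\bigr)\\
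&\lesssim2^{-d/5}L(A_j+A_{j'}).
\end{align*}
Thus $u=\sum_ju_j$ satisfies $\|u\|_2^2\lesssim L\int u$. Since $\int u\le|\Omega|^{1/2}\|u\|_2$, the claim follows.
\end{proof}

\subsection{Domination by a bilinear maximal function}
Let $\phi$ be as in Theorem \ref{thm:B} and let $\psi(t)=\phi(t)/t$, which is non-decreasing. For step functions $f,g$ define
\[
H=\sup_R\,\av f_{R,\phi}\av g_R\one_R.
\]
From here to the end of the section, $m$ runs over $\{0,1,2,4,8,\dots\}$. For $j\in\mathbb Z$ put
\[
F_{m,j}=2^{-j}f\,\one_{\{4^m/2\,\le\,2^{-j}f\,\le\,2^{5m+7}\}}.
\]
Let $M_mf(x)$ be the largest $2^j$ such that $\av{F_{m,j}}_R\ge1$ for some $R\ni x$, and let it be $0$ if there is none.

\begin{lemma}\label{lem:pieces}
We have $Mf\le8\sum_mM_mf$. Moreover, with $w_m=\frac12\min\{\psi(2^m),2^m\}$,
\begin{equation}\label{eq:orlicz}
\av f_{Q,\phi}\ge w_m2^j\min\{\av{F_{m,j}}_Q,1\}\qquad\text{for all $Q$ and $j$.}
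\end{equation}
\end{lemma}

\begin{proof}
Let $x\in R$ and $\tau=\av f_R>0$. Let $\lambda_0$ be the average over $R$ of $f\one_{\{\tau/2<f\le4\tau\}}$. For $m\ge1$, let $\lambda_m$ be that of $f\one_{\{4^m\tau<f\le4^{2m}\tau\}}$. Then $\sum\lambda_m\ge\tau/2$, so the terms with $\lambda_m\ge2^{-m}\tau/10$ add up to at least $\tau/4$. For such a term choose $j$ with $2^j\le\lambda_m<2^{j+1}$. Then $2^{-m}\tau/20<2^j\le\tau$, so the corresponding piece of $f$ is at most $2^jF_{m,j}$. Hence $\av{F_{m,j}}_R\ge1$ and $\lambda_m\le2M_mf(x)$. This proves the first claim.

For the second, suppose that $\rho=\min\{\av{F_{m,j}}_Q,1\}>0$. On its support, $F_{m,j}/(\rho w_m)\ge2^m$. Consequently
\[
\av{\phi(F_{m,j}/(\rho w_m))}_Q\ge\psi(2^m)/w_m>1,
\]
which gives \eqref{eq:orlicz}.
\end{proof}

\begin{proposition}\label{prop:main}
For every $m$ we have
\[
\int g\,M_mf\lesssim\frac{(m+1)^{3/2}}{w_m}\int H.
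\]
\end{proposition}

\begin{proof}
Write $F_j=F_{m,j}$ and $G_\ell=\{H>2^\ell\}$. Consider a cell $x$ on which $g>0$ and $M_mf=2^j$. Choose $R(x)\supseteq x$ with $1\le\av{F_j}_{R(x)}\le2$. This is possible because doubling a side of a rectangle at most halves the average, and the averages tend to zero. Since $H$ is bounded, and bounded below by a positive constant on $R(x)$, there is an integer $\ell$ with
\[
R(x)\subseteq\widetilde G_{\ell-1},\qquad R(x)\not\subseteq\widetilde G_\ell.
\]
Let $E_{j,\ell}$ be the union of the cells with these values of $j$ and $\ell$.

Fix $\ell$ and set $G=G_\ell$. Define $\nu^j$ by letting $\nu^j_R$ be the restriction of $w_m2^{j-\ell}g$ to those cells of $E_{j,\ell}$ with $R(x)=R$. Denote its masses by $a^j_R$. If $Q\not\subseteq G$, then $\av f_{Q,\phi}\av g_Q\le2^\ell$. So \eqref{eq:orlicz} gives
\begin{equation}\label{eq:cross2}
\av{\bar\nu^j}_Q\min\{\av{F_{j'}}_Q,1\}\le2^{j-j'}\qquad\text{for all }j,j'\text{ and }Q\not\subseteq G.
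\end{equation}

We next match $\nu^j$ with a part of $F_j$. Let $\mathcal U$ be any collection of rectangles with $a^j_R>0$, and let $U$ be its union. By \eqref{eq:cross2}, the assignment $\nu^j/8$ satisfies condition (b) of Theorem \ref{thm:energy} with $F=F_j\one_U$. For this $F$ we also have $\mathcal U\subseteq\mathcal Q$. Since $F_j\le2^{5m+7}$, we obtain
\[
\sum_{R\in\mathcal U}a_R^j\le L\int_UF_j,\qquad L=C_0(m+1),
\]
with an absolute constant $C_0$, which we take to be at least $14$.

This is Hall's condition for demands $a^j_R/L$ at the rectangles and supplies $\int_xF_j$ at the cells, where a cell may supply any rectangle containing it. (A similar use of this condition links sparse and Carleson families \cite{Ha}.) By the supply--demand theorem \cite{Ga}, all the demands can be met. That is, there is an assignment $\mu^j$ with masses $a^j_R/L$ and $\bar\mu^j\le F_j$.

The assignments $\sqrt L\,\mu^j$ and $\nu^j/\sqrt L$ have the same masses. They satisfy \eqref{eq:cross} because of \eqref{eq:cross2}, and $\sqrt L\,\bar\mu^j\le2^L$. Proposition \ref{prop:packing} now yields
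\[
w_m2^{-\ell}\sum_j2^j\int_{E_{j,\ell}}g=\sum_{j,R}a^j_R\lesssim L^{3/2}|\widetilde G_{\ell-1}|\lesssim L^{3/2}|G_{\ell-1}|.
\]
Multiply by $2^\ell$ and sum over $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, part (1)]
Given bounded and compactly supported $f,g\ge0$, choose $n$ so large that $\int g\,\MS f\le2\int g\,Mf$. Replace $f$ and $g$ by their averages over cells. This does not change $\int g\,Mf$ or $\av g_R$, and by Jensen's inequality it does not increase $\av f_{R,\phi}$. For $m\ge1$,
\[
\frac{m^{3/2}}{\psi(2^m)}\lesssim\int_{2^{m/2}}^{2^m}\frac{\sqrt{\log(e+t)}}{\phi(t)}\,dt,
\]
and these intervals do not overlap. So Lemma \ref{lem:pieces} and Proposition \ref{prop:main} give
\[
\int g\,Mf\lesssim\Bigl(1+\int_1^\infty\frac{\sqrt{\log(e+t)}}{\phi(t)}\,dt\Bigr)\int H.
\]
By monotone convergence, at the cost of a factor $2$, we may restrict the supremum defining $H$ to finitely many rectangles.

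It remains to make a greedy selection, as in \cite{CF}. List these rectangles in decreasing order of $\lambda_R=\av f_{R,\phi}\av g_R$. Select $R$ if at most half of it is covered by the rectangles selected before. The resulting collection $\mathcal S$ is $1/2$-sparse. At least half of any $R$ with $\lambda_R>t$ is covered by the selected rectangles $R'$ with $\lambda_{R'}>t$. So \eqref{eq:JMZ} implies
\[
|\{H>t\}|\lesssim\sum_{R\in\mathcal S:\ \lambda_R>t}|R|.
\]
Integrating in $t$ gives $\int H\lesssim\sum_{R\in\mathcal S}\lambda_R|R|$.
\end{proof}

\section{Proof of the energy estimate}\label{sec:energy}

Let $F$, $G$ and $\nu$ be as in Theorem \ref{thm:energy}. Put
\[
\mathcal E=\int F\log(e+F),\qquad k=\one_{G\cap\{MF\ge1/8\}}.
\]
By \eqref{eq:JMZ}, $k$ is a step function and $\int k\log(e+k)\lesssim\mathcal E$.

Choose a dyadic square $I_0\times J_0$ that contains the supports of $F$ and $k$ and all the rectangles of $\nu$. Take it so large that $\av F_Q<1/8$ whenever a side of $Q$ has length at least $|I_0|$. We only consider intervals $I\subseteq I_0$ and $J\subseteq J_0$, and we call those of length $2^{-n}$ \emph{terminal}.

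\subsection{Interpolated averages}
For a step function $\varphi$, a rectangle $Q=I\times J$ and $s,t\in[-1,1]$, set
\[
\varphi(Q;s,t)=\bigl\langle\varphi\cdot(1+sh_I)\otimes(1+th_J)\bigr\rangle_Q.
\]
This is affine in each of $s$ and $t$, and it lies between $0$ and $4\av\varphi_Q$. If $J$ is not terminal, then $\varphi(I\times J;s,\pm1)=\varphi(I\times J^\pm;s,0)$, and likewise in the first variable.

More generally, a \emph{field} $Z$ attaches to each $Q$ a non-negative function $Z(Q;s,t)$ that is affine in each variable. It is a \emph{supermartingale in $t$} if
\[
Z(I\times J^\pm;s,0)\le Z(I\times J;s,\pm1).
\]
Supermartingales in $s$ are defined in the same way. Subscripts $s,t$ denote derivatives.

With $w(s)=(1-|s|)/2$, every smooth $\Phi$ satisfies
\begin{equation}\label{eq:green}
\tfrac12\bigl(\Phi(1)+\Phi(-1)\bigr)-\Phi(0)=\int_{-1}^1\Phi''(s)w(s)\,ds.
\end{equation}
Accordingly we write
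\[
\int\Phi\,d\omega=\sum_Q|Q|\int_{-1}^1\int_{-1}^1\Phi(Q;s,t)w(s)w(t)\,ds\,dt,
\]
where the sum is over the rectangles with no terminal side.

\begin{lemma}\label{lem:grad}
Let $\varphi\in\{F,k\}$ and let $Z$ be a supermartingale in $t$. Then
\[
\int_{\{\varphi\le4\}}\varphi_{st}^2\,d\omega+\int_{\{\varphi\le4,\ Z\le4\}}\varphi_s^2Z_t^2\,d\omega\lesssim\mathcal E.
\]
The same holds with $s$ and $t$ exchanged.
\end{lemma}

\begin{proof}
Let $b=\varphi+2-(1+Z)^{-1}$ and $V=\varphi_s^2/b$. Then $b\ge1+\varphi$ and
\begin{equation}\label{eq:Vtt}
V_{tt}=\frac2b\Bigl(\varphi_{st}-\frac{\varphi_sb_t}{b}\Bigr)^2+\frac{2\varphi_s^2Z_t^2}{b^2(1+Z)^3}\ge0.
\end{equation}
Since $V$ is decreasing in $Z$, we have $V(I\times J;s,\pm1)\le V(I\times J^\pm;s,0)$. Fix $I$ and $s$, apply \eqref{eq:green} in $t$, and telescope in $J$:
\[
\sum_{J\text{ not terminal}}|J|\int V_{tt}\,w(t)\,dt\le\sum_{J\text{ terminal}}|J|\,\frac{\varphi_s^2}{1+\varphi}(I\times J;s,0).
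\]
The quotient on the right is the second derivative in $s$ of $(1+\varphi)\log(1+\varphi)$. Applying \eqref{eq:green} in $s$ and telescoping in $I$ gives
\[
\int V_{tt}\,d\omega\le\int(1+\varphi)\log(1+\varphi)\lesssim\mathcal E.
\]
Where $\varphi,Z\le4$, formula \eqref{eq:Vtt} shows that $V_{tt}\gtrsim\varphi_s^2Z_t^2$. For the choice $Z=\varphi$ we have $|b_t|\le2|\varphi_t|$, so the same formula shows that $V_{tt}\gtrsim\varphi_{st}^2$ where $\varphi\le4$.
\end{proof}

\subsection{The cutoff}
Write $R=I_R\times J_R$. On $Q=I\times J$ define three fields:
\begin{gather*}
S=\sum_{I_R\subsetneq I,\ J_R\subsetneq J}\nu_R(Q;s,t),\qquad
D=\sum_{I_R\subsetneq I,\ J_R\supseteq J}\nu_R(Q;s,t),\\
X=S+D=\sum_{I_R\subsetneq I}\nu_R(Q;s,t).
\end{gather*}
All three are at most $\bar\nu(Q;s,t)$, and all are supermartingales in $s$. The fields $S$ and $X$ are also supermartingales in $t$. Their relevance is that
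\begin{equation}\label{eq:haar}
\Delta_Qu_\nu=S_{st}=X_{st}-D_{st}.
\end{equation}

Fix a smooth $\zeta:\mathbb R^2\to[0,1]$ that is supported in $[\frac12,4]\times[-1,\frac34]$ and equals $1$ on $[\frac34,3]\times[0,\frac23]$. Let $\chi=\zeta(F,k)^4$, regarded as a function of $(Q;s,t)$, and let $\Gamma$ be the set where $(F,k)$ lies in the support of $\zeta$. For $Q\in\mathcal Q$ we have
\begin{equation}\label{eq:chione}
\chi(Q;s,t)=1\qquad\text{when }|s|,|t|\le1/10.
\end{equation}
Moreover,
\begin{equation}\label{eq:bounded}
F,\ k,\ \bar\nu,\ S,\ D,\ X\le4\qquad\text{on }\Gamma.
\end{equation}
Under (a) this is clear. Under (b), take $(Q;s,t)\in\Gamma$. Then $\av F_Q\ge1/8$ and $k$ is not identically $1$ on $Q$. Thus $Q\not\subseteq G$, and so $\av{\bar\nu}_Q\le1$.

Let $\Psi(y)=(1+y)^{3/2}-1$. The next two lemmas bound the mixed fourth derivative of $\chi\Psi(Y)$ from below and from above.

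\begin{lemma}\label{lem:below}
For $Y\in\{D,X\}$ there are absolute constants $c,C>0$ such that
\[
\int\bigl(\chi\Psi(Y)\bigr)_{sstt}\,d\omega\ge c\int\chi Y_{st}^2\,d\omega-C\mathcal E.
\]
\end{lemma}

\begin{proof}
Put $\mathcal A=|Y_{st}|+|Y_sY_t|$ and
\[
\mathcal B=\sum_{\varphi\in\{F,k\}}\Bigl(|\varphi_{st}|+|\varphi_s|\bigl(|F_t|+|k_t|+|Y_t|\bigr)+|\varphi_tY_s|\Bigr).
\]
Since $|D_t|\le|X_t|+|S_t|$, Lemma \ref{lem:grad} and \eqref{eq:bounded} give $\int_\Gamma\mathcal B^2\,d\omega\lesssim\mathcal E$.

Let $v=(F,k,Y)$ and $\Theta(v)=\zeta(F,k)^4\Psi(Y)$. Because $v_{ss}=v_{tt}=0$,
\[
\Theta(v)_{sstt}=2\Theta''[v_{st},v_{st}]+4\Theta'''[v_{st},v_s,v_t]+\Theta''''[v_s,v_t,v_s,v_t].
\]
This vanishes off $\Gamma$. In coordinates, each term is a derivative of $\Theta$ times two factors of the form $p_{st}$ or $p_sq_t$, where $p,q\in\{F,k,Y\}$. A factor that involves only $Y$ is bounded by $\mathcal A$, and any other factor is bounded by $\mathcal B$.

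The terms in which both factors involve only $Y$ add up to
\[
\frac{\chi}{\sqrt{1+Y}}\Bigl(\frac32\,\xi_1^2-\frac32\,\xi_1\xi_2+\frac9{16}\,\xi_2^2\Bigr),\qquad \xi_1=Y_{st},\quad\xi_2=\frac{Y_sY_t}{1+Y}.
\]
The quadratic form is positive definite and $Y\le4$ on $\Gamma$, so this is $\gtrsim\zeta^4\mathcal A^2$. If exactly one factor involves only $Y$, at most two derivatives fall on $\zeta^4$, and the term is $O(\zeta^2\mathcal A\mathcal B)$. The remaining terms are $O(\mathcal B^2)$. By Young's inequality,
\[
\Theta(v)_{sstt}\ge c\chi\mathcal A^2-C\mathcal B^2\one_\Gamma.
\]
Integrating against $\omega$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:above}
There is an absolute constant $C$ such that
\[
\int\bigl(\chi\Psi(D)\bigr)_{sstt}\,d\omega+\sum_{Q\in\mathcal Q}a_Q\le C\int F,\qquad
\int\bigl(\chi\Psi(X)\bigr)_{sstt}\,d\omega\le C\int F.
\]
\end{lemma}

\begin{proof}
Fix $J$ and $t$. Let $\chi_I$ and $D_I$ be the values of $\chi$ and $D$ at $(I\times J;0,t)$, and let
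\[
\tau_I=\sum_{I_R=I,\ J_R\supseteq J}\nu_R(I\times J;0,t).
\]
Then $D(I\times J;\pm1,t)=D_{I^\pm}+\tau_{I^\pm}$. Also, $D_I=0$ for terminal $I$, and $\chi_{I_0}=0$. So \eqref{eq:green} and a telescoping sum give
\begin{align*}
\sum_{I\text{ not terminal}}|I|\int\bigl(\chi\Psi(D)\bigr)_{ss}w(s)\,ds
&=\sum_I|I|\chi_I\bigl[\Psi(D_I+\tau_I)-\Psi(D_I)\bigr]\\
&=:e(J,t).
\end{align*}

The last expression is monotone in the masses. Indeed, $\Psi$ is convex and $\Psi'\ge1$, so the bracket is non-decreasing in $D_I$ and grows at least at unit rate in $\tau_I$. In passing from $(J,\pm1)$ to $(J^\pm,0)$, the values $\chi_I$ do not change, while the terms $\nu_R$ with $J_R=J^\pm$ are added. Hence
\[
|J^\pm|\,e(J^\pm,0)\ge|J^\pm|\,e(J,\pm1)+\sum_{R:\ J_R=J^\pm}\chi(R;0,0)\,a_R.
\]
Now apply \eqref{eq:green} to $e(J,\cdot)$ and telescope in $J$. We have $e(J_0,0)\ge0$, and no rectangle of $\mathcal Q$ has $J_0$ as a side. Using \eqref{eq:chione}, we get
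\[
\int\bigl(\chi\Psi(D)\bigr)_{sstt}\,d\omega+\sum_{Q\in\mathcal Q}a_Q\le\sum_{J\text{ terminal}}|J|\,e(J,0).
\]

Fix a terminal $J$ and take $t=0$. When $\chi_I\ne0$ we have $D_I+\tau_I\le4$ by \eqref{eq:bounded}, so the bracket is $O(\tau_I)$. Let $I^*$ run over the maximal intervals with $\chi_{I^*}\ne0$. Then
\[
e(J,0)\lesssim\sum_{I^*}|I^*|\av{\bar\nu}_{I^*\times J}\le8\sum_{I^*}|I^*|\av F_{I^*\times J},
\]
because $\bar\nu\le4$ and $F\ge1/2$ on $\Gamma$. Summing over $J$ proves the first inequality.

For $X$, drop the condition $J_R\supseteq J$ from the definition of $\tau_I$. Then $e(J^\pm,0)=e(J,\pm1)$, and the rest of the argument is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Lemmas \ref{lem:below} and \ref{lem:above} give
\[
\sum_{Q\in\mathcal Q}a_Q+\int\chi\,(D_{st}^2+X_{st}^2)\,d\omega\lesssim\mathcal E.
\]
If $Q$ has a terminal side, then $\Delta_Qu_\nu=0$. For the other $Q\in\mathcal Q$, use \eqref{eq:haar} and \eqref{eq:chione}.
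\end{proof}

\section{Construction of the extremal functions}\label{sec:lower}

We identify a number in $[0,1)$ with its binary digits, so that a dyadic interval fixes an initial string of digits. We write $\oplus$ for digitwise addition modulo $2$.

A \emph{pair} consists of functions $f,g\ge0$ supported in $[0,1)^2$ that depend on finitely many digits and have the same integral $\sigma$. To a pair we attach
\[
W=\int g\,\MS f,\qquad B=\sup_{Q\subseteq[0,1)^2}\av f_Q\av g_Q\one_Q,\qquad\pi(\lambda)=|\{B>\lambda\}|.
\]
Our aim is to make $W$ large and $\int B$ small. Throughout, $K=4^q$ with $q\ge1$.

\subsection{The initial pair}
The first lemma is a digital form of the example in \cite{BCOR}.

\begin{lemma}\label{lem:seed}
There is a pair with $\sigma=1$, $B\le1$, $W\ge\sqrt K$ and $f,g\le2^{2K}$.
\end{lemma}

\begin{proof}
Let $N=K+q-1$. For a point $(x,y)$ set $z_i=x_i\oplus y_{N+1-i}$, $1\le i\le N$. A dyadic rectangle that fixes $a\le N$ digits of $x$ and $b\le N$ digits of $y$ fixes $z_i$ for $N-b<i\le a$. On that rectangle the other $z_i$ are independent and uniform. Every window of consecutive indices arises in this way.

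Let $\mathcal Z$ be the set of the $K$ strings whose zeros form a single block of length $q$. Put
\[
f=2^N\one_{\{z=0\}},\qquad g=2^NK^{-1}\one_{\{z\in\mathcal Z\}}.
\]
On the support of $g$ we have $\MS f\ge2^q$, so $W\ge\sqrt K$.

If the window of $Q$ is empty, then $\av f_Q\av g_Q=1$. If it has length $d\ge1$, the product vanishes unless $z=0$ on the window and $d\le q$. In that case at most $q-d+1$ strings of $\mathcal Z$ are compatible with $Q$, and the product is at most $4^{d-q}(q-d+1)\le1$.
\end{proof}

\subsection{Crossing two copies}

\begin{lemma}\label{lem:crossing}
Given a pair $(f,g)$ and $\kappa\in\{1,\frac12\}$, there is a pair $(f',g')$ such that:
\begin{enumerate}
\item $\sigma'=\kappa\sigma$ and $W'\ge\kappa W$;
\item $\|f'\|_\infty\le4\|f\|_\infty$ and $\|g'\|_\infty\le4\|g\|_\infty$;
\item $\pi'(\lambda)\le\kappa\pi(\lambda)-\frac14\kappa^2\pi(\lambda)^2$ for every $\lambda\ge64\sigma^2$.
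\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f$ and $g$ depend on the first $N$ digits of each coordinate. Split the first $3N+2$ digits of $x$ into consecutive blocks $x^1,x^2,x^3,x^4$ of lengths $N,2,N,N$, and do the same for $y$. Define
\[
P_1(x,y)=(x^1\oplus y^3,\ y^4),\qquad P_2(x,y)=(x^4,\ y^1\oplus x^3).
\]
Let $A=\{01,11\}$ if $\kappa=1$, and $A=\{01\}$ if $\kappa=\frac12$. Set
\begin{align*}
f'&=4\cdot\one_{\{x^2=00,\ y^2\in A\}}\,f\circ P_1+4\cdot\one_{\{y^2=00,\ x^2\in A\}}\,f\circ P_2,\\
g'&=4\cdot\one_{\{x^2=10,\ y^2\in A\}}\,g\circ P_1+4\cdot\one_{\{y^2=10,\ x^2\in A\}}\,g\circ P_2.
\end{align*}
The two terms of each function have disjoint supports, which gives (2). Each term has integral $\kappa\sigma/2$, so $\sigma'=\kappa\sigma$.

If $(x,y)$ is uniform in a dyadic rectangle $Q$, then $P_i(x,y)$ is uniform in a dyadic rectangle $P_iQ$ and is independent of $(x^2,y^2)$. Indeed, a digit of $x^1\oplus y^3$ is fixed exactly when both summands are fixed, and the other digits are independent and uniform.

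Let $y^2\in A$, and let $\widetilde Q$ contain $P_1(x,y)$ and fix $a\le N$ and $b\le N$ digits in the two coordinates. Let $Q\ni(x,y)$ fix $a$ digits of $x$ and $2N+2+b$ digits of $y$. Then $P_1Q=\widetilde Q$ and $\av{f'}_Q=\av f_{\widetilde Q}$. So $\MS f'\ge(\MS f)\circ P_1$ when $y^2\in A$. Together with the symmetric statement for $P_2$, this proves $W'\ge\kappa W$.

For (3), take any dyadic $Q\subseteq[0,1)^2$. Suppose first that $Q$ fixes the block $y^2$ at a value in $A$. Then the second terms of $f'$ and $g'$ vanish on $Q$. If $Q$ fixes the first digit of $x^2$, one of the two first terms vanishes as well. Otherwise $\av{f'}_Q\av{g'}_Q=\av f_{P_1Q}\av g_{P_1Q}$. In both cases the product is at most $B\circ P_1$ on $Q$. The situation is symmetric if $Q$ fixes $x^2$ at a value in $A$.

Suppose now that neither holds. If $Q$ fixes $y^2$, the first terms vanish on $Q$. If it does not, then $y^3$ and $y^4$ are free, so $P_1Q$ is the whole square and the first terms have averages at most $4\sigma$. The same applies to the second terms. Thus $\av{f'}_Q\av{g'}_Q\le64\sigma^2$.

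It follows that, for $\lambda\ge64\sigma^2$,
\[
\{B'>\lambda\}\subseteq\{y^2\in A,\ B\circ P_1>\lambda\}\cup\{x^2\in A,\ B\circ P_2>\lambda\}.
\]
These two sets have measure $\kappa\pi(\lambda)/2$ each. They depend on disjoint sets of digits, so they are independent. This proves (3).
\end{proof}

Steps with $\kappa=1$ make the level sets of $B$ overlap, but they add the constant $64\sigma^2$ as a floor. We lower this floor gradually by inserting steps with $\kappa=\frac12$.

\begin{proposition}\label{prop:iterate}
Start from a pair with $\sigma=1$, $B\le1$, $W=W_0$ and $f,g\le2^{2K}$. At most $3K$ applications of Lemma \ref{lem:crossing} produce a pair with $f,g\le2^{8K}$ and $W\ge W_0/K$, such that
\[
\sum_{R\in\mathcal S}\av f_R\av g_R|R|\lesssim\eta^{-1}K^{-2}
\]
for every $\eta$-sparse collection $\mathcal S$ of dyadic rectangles in $\mathbb R^2$.
\end{proposition}

\begin{proof}
We run stages $i=0,\dots,q-1$. Stage $i$ consists of $K2^{-i}$ steps with $\kappa=1$, followed by two steps with $\kappa=\frac12$. There are at most $2K+2q\le3K$ steps in total, and the product of all the $\kappa$ is $1/K$. This gives the bounds on $f$, $g$ and $W$. By (3) with $\lambda=64$, we have $B\le64$ throughout.

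Let $\lambda_i=64\cdot16^{-i}$. Stage $i$ starts with $\sigma=4^{-i}$, so (3) applies to $\lambda_i$ from then on. Each step with $\kappa=1$ increases $1/\pi(\lambda_i)$ by at least $1/4$. After the first part of stage $i$ we therefore have $\pi(\lambda_i)\le4\cdot2^i/K$. The later steps multiply this by at most $4^{i-q}$. So the final pair has $\pi(\lambda_i)\le4\cdot8^i/K^2$, and
\[
\int B\le\lambda_{q-1}+\sum_{i=1}^{q-1}\lambda_{i-1}\pi(\lambda_i)\lesssim K^{-2}.
\]

A dyadic rectangle $R$ that meets $[0,1)^2$ is the image of $R\cap[0,1)^2$ under a dilation $(x,y)\mapsto(2^ax,2^by)$ with $a,b\ge0$. Hence, on $R$,
\[
\av f_R\av g_R\le4^{-a-b}B(2^{-a}x,2^{-b}y).
\]
Integrating over the disjoint sets $E(R)$ bounds the sparse form by $\eta^{-1}\sum_{a,b\ge0}2^{-a-b}\int B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, part (2)]
Apply Proposition \ref{prop:iterate} to the pair of Lemma \ref{lem:seed}. Then $\int g\,\MS f\ge K^{-1/2}$.

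Let $T=2^{51K}$ and $\psi(t)=\phi(t)/t$. The hypothesis on $\phi$ gives $\phi(t)\le\psi(T)t+t^3/T$ for all $t\ge0$. Therefore
\[
\av f_{R,\phi}\le2\psi(T)\av f_R+(2/T)^{1/3}\av{f^3}_R^{1/3}.
\]
For any $\eta$-sparse $\mathcal S$,
\begin{align*}
\sum_{R\in\mathcal S}\av{f^3}_R^{1/3}\av g_R|R|&\le\eta^{-1}\int(\MS f^3)^{1/3}\,\MS g\\
&\lesssim\eta^{-1}\|f\|_4\|g\|_{4/3}\le\eta^{-1}2^{16K}.
\end{align*}
Since $T^{-1/3}2^{16K}=2^{-K}\le K^{-2}$ and $\psi(T)\ge1$, the sum in \eqref{eq:sparse} is $\lesssim\eta^{-1}\psi(T)K^{-2}$. Thus
\[
C\gtrsim\eta\,\frac{K^{3/2}}{\psi(2^{51K})}.
\]
For $t\ge2^{204}$, take the largest $K=4^q$ with $2^{51K}\le t$ and use that $\psi$ is non-decreasing. For smaller $t$, take $K=4$.
\end{proof}

\section{Extensions and open questions}\label{sec:ext}

\subsection{Arbitrary rectangles}
Sections \ref{sec:upper} and \ref{sec:energy} apply to the product of any two dyadic grids. By the one-third trick, the maximal function over all rectangles with sides parallel to the axes is bounded by a constant times a finite sum of such dyadic maximal functions. So part (1) of Theorem \ref{thm:B} also holds for that operator, with $\mathcal S$ taken in the grid that contributes the most.

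\subsection{Martingale transforms}
For $|\epsilon_Q|\le1$, let $T_\epsilon f=\sum_Q\epsilon_Q(\Delta_Qf)h_Q$. It is shown in \cite{BCOR} that these operators have no $(\phi_\alpha,1)$ sparse bound when $\alpha<1/2$. The crossing construction gives a much larger range.

\begin{theorem}
Let $\alpha,\beta\ge0$ and $\alpha+\beta<2$. For every $C$ and $\eta$ there are a martingale transform $T_\epsilon$ and bounded, compactly supported $f,g\ge0$ such that
\[
\langle T_\epsilon f,g\rangle>C\sum_{R\in\mathcal S}\av f_{R,\phi_\alpha}\av g_{R,\phi_\beta}|R|
\]
for all $\eta$-sparse collections $\mathcal S$ of dyadic rectangles.
\end{theorem}

\begin{proof}
Replace $W$ by $W^*=\sum_{Q\subseteq[0,1)^2}|\Delta_Qf||\Delta_Qg||Q|$. This equals $\langle T_\epsilon f,g\rangle$ for a suitable $\epsilon$.

Define $z$ as in Lemma \ref{lem:seed}, with $N=K$, and start from
\[
f=2^N\one_{\{z=(0,\dots,0)\}},\qquad g=2^N\one_{\{z=(1,\dots,1)\}}.
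\]
A rectangle with a non-empty window meets at most one of the two supports, so $B\le1$. (A similar separation is used in \cite{Hu}.) If $Q$ fixes $i-1$ digits of $x$ and $N-i$ digits of $y$, then $h_Q=(-1)^{z_i}$ on $Q$ and $|\Delta_Qf|=|\Delta_Qg|=1$. Hence $W^*\ge K$.

Each crossing step satisfies $(W^*)'\ge\kappa W^*$. To see this, let $\widetilde Q$ fix fewer than $N$ digits in each coordinate, where $N$ is now as in the proof of Lemma \ref{lem:crossing}. The rectangles $Q$ attached to $\widetilde Q$ in that proof have total area $\kappa|\widetilde Q|/2$. They satisfy $|\Delta_Qf'|=|\Delta_{\widetilde Q}f|$ and $|\Delta_Qg'|=|\Delta_{\widetilde Q}g|$. The map $P_2$ gives a second such family, disjoint from the first. So the pair produced by Proposition \ref{prop:iterate} has $W^*\ge1$.

Finally, $\phi_\alpha(t)\lesssim K^\alpha t+2^{-30K}t^{3/2}$, which implies
\[
\av f_{R,\phi_\alpha}\lesssim K^\alpha\av f_R+2^{-20K}\av{f^{3/2}}_R^{2/3}.
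\]
The same holds for $g$ and $\beta$. Multiply these estimates and sum over $\mathcal S$. The main term is $\lesssim\eta^{-1}K^{\alpha+\beta-2}$. By the boundedness of $\MS$ on $L^2$ and $L^{4/3}$, the other terms are $\lesssim\eta^{-1}K^22^{-20K}\|f\|_2\|g\|_2\le\eta^{-1}K^22^{-4K}$. Let $K\to\infty$.
\end{proof}

\subsection{The endpoint and higher dimensions}
The two conditions in Theorem \ref{thm:B} are very close. The bound \eqref{eq:sparse} fails if $\phi(t)=o(t\log^{3/2}t)$, and it holds if $\phi(t)$ grows like $t\log^{3/2}t\,(\log\log t)^{1+\varepsilon}$. The gap comes only from adding the estimates of Proposition \ref{prop:main} over $m$, since each of them is sharp in its dependence on $m$.

Our proof of Theorem \ref{thm:energy} is specific to two parameters. The monotonicity in Lemma \ref{lem:above} relies on the fact that, once one parameter is frozen, what remains is a tree.

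\begin{problem*}
Does $\MS$ have a $(\phi_{3/2},1)$ sparse bound? Is the critical exponent for the strong maximal function in $\mathbb R^d$ equal to $3(d-1)/2$?
\end{problem*}

\end{document}
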